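\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Exotic homotopy types in every Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a semidirect product $G$ of two finitely generated free groups that is the fundamental group of infinitely many 2--dimensional homotopy types in every Euler characteristic above the minimum. In particular $\Z G$ has non-free stably free modules of every positive rank. For a second finitely presented group the minimal Euler characteristic is included as well. We also find infinitely many homotopy types of Euler characteristic one for all torus knot groups and all non-abelian Baumslag--Solitar groups, and infinitely many exotic relation modules for $\langle x,y\mid xy^mx^{-1}=y^n\rangle$ when $m,n\ge2$ are coprime.
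\end{abstract}

\maketitle

\section{Introduction}

All 2--complexes in this paper are finite and connected. The homotopy classification problem in dimension two asks for the list of homotopy types of 2--complexes $X$ with a given fundamental group $G$. In terms of the rational Betti numbers of $G$ we have $\chi(X)\ge b_0-b_1+b_2$, so there is a least Euler characteristic $\chi_{\min}(G)$. We call $\chi(X)-\chi_{\min}(G)$ the \emph{level} of $X$. A group is \emph{aspherical} if it is the fundamental group of an aspherical 2--complex. That complex is then the only homotopy type on level zero, and $\pi_2(X)$ is always stably free of rank equal to the level of $X$.

Dunwoody \cite{Du} found two homotopy types on level one for the trefoil group. Using the relation modules of Berridge and Dunwoody \cite{BD}, Harlander and Jensen \cite{HJ} found infinitely many, and they found two for $\langle x,y\mid xy^2x^{-1}=y^3\rangle$. Lustig \cite{Lu} gave an infinite family on level zero for another group. For a recent infinite family, again on a single level, see Hofmann and Nicholson \cite{HN}.

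Higher levels were reached by Nicholson \cite{Ni}. For each $k$ he gave a group with infinitely many homotopy types on level $k$, none of the form $Y\vee S^2$. His group depends on $k$: for $k\geq 1$ it is a free product of $k$ trefoil groups. He also showed that a free product of infinitely many trefoil groups has non-free stably free modules of every positive rank, but that group is not finitely generated. This leaves open whether, for each finitely presented group, the classification becomes trivial from some level on. We show that it does not.

\begin{thm}\label{main}
There is an aspherical group $G=F_r\rtimes F_2$, a semidirect product of finitely generated free groups, with the following property. For every $k\ge1$ there are infinitely many homotopically distinct 2--complexes $X$ with fundamental group $G$ and $\chi(X)=\chi_{\min}(G)+k$. For each of them $\pi_2(X)$ is stably free of rank $k$ and has no direct summand $\Z G$. In particular, none is homotopy equivalent to a complex $Y\vee S^2$.
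\end{thm}

Level zero has to be excluded for an aspherical group. Without asphericity we obtain the whole range.

\begin{thm}\label{all}
There is a finitely presented group $G'$ such that, for every integer $\chi\ge\chi_{\min}(G')$, there are infinitely many homotopically distinct 2--complexes with fundamental group $G'$ and Euler characteristic $\chi$, none homotopy equivalent to a complex $Y\vee S^2$.
\end{thm}

Both theorems are built from a construction on level one that applies to many 1--relator groups.

\begin{thm}\label{one}
Let $G$ be a finitely generated torsion-free 1--relator group or, more generally, a locally indicable aspherical group. Suppose that $y,g\in G$ satisfy $g^{-1}yg\notin\langle y\rangle$ and $g^{-1}y^mg\in\langle y\rangle$ for some $m\geq 1$. Then there are infinitely many homotopically distinct 2--complexes with fundamental group $G$ and Euler characteristic $\chi_{\min}(G)+1$.
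\end{thm}

For non-zero integers $m,n$ write $BS(m,n)=\langle x,y\mid xy^mx^{-1}=y^n\rangle$.

\begin{corollary}\label{cor}
Let $G$ be $\langle x,y\mid x^p=y^q\rangle$ with $p,q\ge2$, or $BS(m,n)$. Then $G$ is the fundamental group of infinitely many homotopically distinct 2--complexes of Euler characteristic one, unless $G\cong\Z^2$, in which case there is exactly one.
\end{corollary}

\begin{proof}
For the first family apply Theorem \ref{one} with $g=x$. For $BS(m,n)$ take $g=x^{-1}$ if $|m|\ge2$ and $g=x$ if $|n|\ge2$. The normal form theorems show that $g^{-1}yg\notin\langle y\rangle$. What remains is the Klein bottle group, which is the case $p=q=2$, and $\Z^2$. For $\Z^2$ the stably free module $\pi_2$ is free \cite{Sw} and the $k$--invariant vanishes, so the homotopy type is determined \cite{MW}.
\end{proof}

For the Klein bottle group one exotic complex was known, due to Mannan \cite{Ma} after work of Harlander and Misseldine \cite{HM}. Thomas \cite{Th} found one for $\langle x,y\mid x^{10}=y^{15}\rangle$ and surveys earlier work on torus knot groups. He also constructed non-free stably free modules for $BS(m,m\pm1)$, leaving their realization open. See Lewin \cite{Le} and Stafford \cite{St} for related algebraic results.

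Our last result concerns relation modules. If $\mathbf x$ generates $G$ and $R$ is the kernel of $F(\mathbf x)\to G$, the relation module is $M(G,\mathbf x)=R/[R,R]$. Theorem 1.1 of \cite{HJ} says that $M(BS(2,3),\{x,y^4\})$ is not cyclic. This is one member of an infinite family.

\begin{thm}\label{rel}
Let $G=BS(m,n)$ with $m,n\ge2$ coprime, and let $d\geq 1$ divide a power of $mn$. Then $\{x,y^d\}$ generates $G$, and $M_d=M(G,\{x,y^d\})$ is stably free of rank one. It is free if $d$ divides $m$ or $n$, and otherwise it is not cyclic. The modules $M_d$ lie in infinitely many isomorphism classes.
\end{thm}

For Theorem \ref{main} we follow Nicholson in detecting non-freeness with Bergman's theorem on coproducts; he attributes this strategy to Evans. The difficulty is that a finitely generated group cannot map onto free products with arbitrarily many non-trivial factors. We therefore let $G$ act on a free module of infinite rank over the group ring of an infinite free product. The construction of $G$ uses Higman's embedding theorem, and we have no small presentation for it. We do not know whether $G$ can be taken to be a 1--relator group, or whether the modules in Theorem \ref{main} can be taken to be relation modules.

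\section{Some combinatorial group theory}

We write $[a,b]=aba^{-1}b^{-1}$, and $K=\langle x,y\mid x^2=y^2\rangle$ for the Klein bottle group. The first lemma supplies our exotic relators.

\begin{lemma}\label{relator}
Let $y,g,z$ be elements of a group with $g^{-1}y^mg\in\langle y\rangle$, where $m\ge1$, and let $N$ be a multiple of $m$. If $[z,y]=1$ and $z=[gz^Ng^{-1},y]$, then $z=1$.
\end{lemma}

\begin{proof}
Put $w=gz^Ng^{-1}$, so that $zy=wyw^{-1}$. Since $z$ commutes with $g^{-1}y^mg$, the element $w$ commutes with $y^m$. Hence $z^my^m=(zy)^m=wy^mw^{-1}=y^m$. So $z^m=1$, which gives $w=1$ and then $z=1$.
\end{proof}

In the rest of this section we construct the group of Theorem \ref{main}. Let $I$ be a countably infinite set, let $\Phi$ be the free product of copies $K_i$ ($i\in I$) of $K$, and let $\Lambda=\Z\Phi$. Call a left $\Lambda$--module \emph{large} if it is free of countably infinite rank. Any two large modules are isomorphic. Automorphisms are written on the right, and an \emph{action} on a large module is a right action by $\Lambda$--module automorphisms.

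For an infinite set $A\subseteq I$, let $U(A)=\bigoplus_{i\in A}\Lambda$. We let $K$ act on the summand indexed by $i$ through right multiplication by $K_i$.

\begin{proposition}\label{group}
There are an aspherical group $G=F_r\rtimes F_2$, an action of $G$ on a large module $U$, homomorphisms $\kappa_j\colon K\to G$ $(j\ge0)$, and pairwise disjoint infinite sets $A_j\subseteq I$, such that $U$ with the action of $K$ through $\kappa_j$ is isomorphic to $U(A_j)$.
\end{proposition}

We first make the acting group finitely generated, then finitely presented, and finally free-by-free. The first step adapts the wreath product embedding of B.\,H. Neumann and H. Neumann \cite{NN}.

\begin{lemma}\label{fg}
There is a computable sequence of words $w_0,w_1,\dots$ in six letters with the following property. Let $V,V'$ be large and let $(\alpha_j,\alpha_j')\in\Aut(V)\times\Aut(V')$ for $j\ge0$. Then there are six automorphisms of $V\oplus V'$ on which $w_j$ takes the value $\alpha_j\oplus\alpha_j'$ for all $j$.
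\end{lemma}

\begin{proof}
Identify $V\oplus V'$ with a direct sum of copies $V_{i,l}$ of $V$, $(i,l)\in\Z^2$, in such a way that $V=V_{0,0}$ and $V'$ is the sum of the other copies. Define three automorphisms as follows.
\begin{itemize}
\item $a$ shifts each $V_{i,l}$ to $V_{i+1,l}$.
\item $b$ shifts $V_{0,l}$ to $V_{0,l+1}$, and is the identity on $V_{i,l}$ for $i\ne0$.
\item $c$ acts on $V_{i,l}$ as $\alpha_i$ if $i,l\ge0$, and as the identity otherwise.
\end{itemize}
Then $c_j=a^jca^{-j}$ preserves every summand. On $V_{0,l}$ it acts as $\alpha_j$ if $l\ge0$ and as the identity if $l<0$. Hence $[c_j,b^{-1}]=\alpha_j\oplus1$. Exchanging the roles of $V$ and $V'$ gives $a',b',c'$ with $[c'_j,b'^{-1}]=1\oplus\alpha'_j$. Let $w_j$ be the product of these two commutators.
\end{proof}

Higman's theorem \cite{Hi2} states that a finitely generated group with a recursively enumerable set of defining relators embeds in a finitely presented group. The second step combines this with a version of his rope trick and an Eilenberg swindle.

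\begin{lemma}\label{fp}
Let $H$ be a finitely generated, recursively presented group acting on large modules $U$ and $U'$. Then there are a finitely presented group $\Gamma$, an action of $\Gamma$ on $U\oplus U'$, and a homomorphism $H\to\Gamma$ that induces the diagonal action of $H$.
\end{lemma}

\begin{proof}
Let $\mathbf s$ be a finite generating set for $H$ and embed $H$ in a finitely presented group $E$. Write $\bar s$ for the image of $s\in\mathbf s$ in $E$. The group
\[
\Gamma_1=\langle \mathbf s,E,t\mid [s,E]=1,\ t^{-1}\bar st=s\bar s\quad(s\in\mathbf s)\rangle
\]
is finitely presented. If $\rho$ is a relator of $H$, then $\rho(\bar{\mathbf s})=1$, and so
$1=t^{-1}\rho(\bar{\mathbf s})t=\rho(\mathbf s)\rho(\bar{\mathbf s})=\rho(\mathbf s)$ in $\Gamma_1$. Thus $s\mapsto s$ defines a homomorphism $H\to\Gamma_1$.

Let $U_0$ be the module $U$ with trivial action. Let $W$ be the direct sum of countably infinitely many copies of $U_0\oplus(U\otimes_{\Z H}\Z E)$. This is a large module with an action of $E$. As a module with $H$--action, $U$ is a direct summand of $U\otimes_{\Z H}\Z E$. Therefore there are $H$--equivariant isomorphisms
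\[
U_0\oplus W\cong W\cong U\oplus W.
\]
Let the letters $s$ act on $U\oplus W$ in the given way on $U$ and trivially on $W$. Let $E$ act trivially on $U$ and in the given way on $W$. Let $t$ act by the composite isomorphism above, regarded as an automorphism of the underlying module $U\oplus W$. All relations of $\Gamma_1$ hold. After identifying the $\Lambda$--modules $W$ and $U'$, we have an action of $\Gamma_1$ on $U\oplus U'$ in which $H$ acts as given on $U$ and trivially on $U'$.

Symmetrically we obtain $\Gamma_2$, with letters $s'$ that act trivially on $U$ and as given on $U'$. Let $\Gamma$ be $\Gamma_1*\Gamma_2$ modulo the relations $[s_1,s_2']=1$ for $s_1,s_2\in\mathbf s$. It acts on $U\oplus U'$, and $s\mapsto ss'$ is the required homomorphism.
\end{proof}

The third step uses Mihailova's generators for a fibre product \cite{Mih}. The resulting group resembles the free-by-free groups of Miller \cite{Mil}.

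\begin{lemma}\label{lift}
For every finitely presented group $\Gamma$ there are an aspherical group $G=F_r\rtimes F_2$ and a homomorphism $\pi\colon G\to\Gamma$ such that every homomorphism $K\to\Gamma$ lifts to $G$.
\end{lemma}

\begin{proof}
Let $\langle\mathbf x\mid\mathbf r\rangle$ be a finite presentation of $\Gamma$ with $\mathbf x\neq\emptyset$. Take a set $\Omega$ of letters $\omega_\xi$ ($\xi\in\mathbf x$) and $\omega_\rho$ ($\rho\in\mathbf r$). Define $f_1,f_2\colon F(\Omega)\to F(\mathbf x)$ by
\[
f_1(\omega_\xi)=f_2(\omega_\xi)=\xi,\qquad f_1(\omega_\rho)=\rho,\qquad f_2(\omega_\rho)=1.
\]
These two maps agree after projection to $\Gamma$. Conversely, if $u_1,u_2\in F(\mathbf x)$ have the same image in $\Gamma$, there is $v\in F(\Omega)$ with $f_1(v)=u_1$ and $f_2(v)=u_2$. To find $v$, write $u_1$ as a product of conjugates of relators and their inverses, times $u_2$, and replace each generator and relator by its letter in $\Omega$.

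Add a letter $s$ and embed $F(\Omega,s)$ in $F_2$ as a subgroup of finite index. The words in $F(\Omega,s)$ with even exponent sum in $s$ form a subgroup $B$ with basis $\Omega\cup s\Omega s^{-1}\cup\{s^2\}$. Extend $f_1,f_2$ to $B$ by sending $s\Omega s^{-1}$ and $s^2$ to $1$. For $v\in F(\Omega)$ we have $(vs)^2=v\cdot svs^{-1}\cdot s^2\in B$, and so $f_i((vs)^2)=f_i(v)$. Form the HNN extension
\[
G=\big\langle F(\mathbf x)\times F_2,\ t\ \big|\ t^{-1}(f_1(b),b)\,t=(f_2(b),b)\quad(b\in B)\big\rangle .
\]
Both associated subgroups are isomorphic to the finitely generated free group $B$. So $G$ is the fundamental group of a finite aspherical 2--complex, obtained from a product of two graphs by attaching the product of a graph with an interval.

Consider the map $G\to F_2$ that kills $F(\mathbf x)$ and $t$. Its kernel acts on the Bass--Serre tree with trivial edge stabilizers. There are $[F_2:B]$ orbits of edges and one orbit of vertices, with stabilizer $F(\mathbf x)$. The kernel is therefore free of finite rank $r$, and $G=F_r\rtimes F_2$.

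Let $\pi$ be the natural map on $F(\mathbf x)$, and let it kill $F_2$ and $t$. Given a homomorphism $K\to\Gamma$, represent the images of $x$ and $y$ by $p,q\in F(\mathbf x)$. Choose $v$ with $f_1(v)=p^2$ and $f_2(v)=q^2$. Then
\[
t^{-1}(p,vs)^2\,t=t^{-1}\big(f_1((vs)^2),(vs)^2\big)t=\big(f_2((vs)^2),(vs)^2\big)=(q,vs)^2 .
\]
Hence $x\mapsto t^{-1}(p,vs)t$, $y\mapsto(q,vs)$ is a lift.
\end{proof}

\begin{proof}[Proof of Proposition \ref{group}]
Choose pairwise disjoint infinite sets $A_{j,l}\subseteq I$ for $j\ge0$ and $1\le l\le4$, and put $A_j=\bigcup_lA_{j,l}$. Let $V_1,\dots,V_4$ be large modules. For each $j$, isomorphisms $V_l\cong U(A_{j,l})$ give a $j$th action of $K$ on each $V_l$.

Let $H$ be the group on six generators with the relations $w_{2j}^2=w_{2j+1}^2$ ($j\ge0$). It is recursively presented, and $x\mapsto w_{2j}$, $y\mapsto w_{2j+1}$ defines a homomorphism $\eta_j\colon K\to H$. By Lemma \ref{fg}, $H$ acts on $V_1\oplus V_2$ in such a way that $\eta_j$ induces the $j$th action for every $j$. The same holds for $V_3\oplus V_4$. By Lemma \ref{fp}, the diagonal action on $U=V_1\oplus\dots\oplus V_4$ factors through a finitely presented group $\Gamma$. Take $G$ from Lemma \ref{lift}, let it act through $\pi$, and let $\kappa_j$ be a lift of the composite of $\eta_j$ with $H\to\Gamma$.
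\end{proof}

\section{Some module theory}

Modules are left modules. Let $G$ be any group, and let $y,g\in G$ satisfy $g^{-1}y^mg\in\langle y\rangle$ with $m\geq1$. For a positive multiple $N$ of $m$ put
\[
u_N=1-N(1-y)g,\qquad P(y,g,N)=\{(\alpha,\beta)\in\Z G^2\mid\alpha(1-y)+\beta u_N=0\}.
\]

\begin{lemma}\label{unimod}
The map $(\alpha,\beta)\mapsto\alpha(1-y)+\beta u_N$ is onto $\Z G$. Hence $P(y,g,N)\oplus\Z G\cong\Z G^2$, and the formation of $P(y,g,N)$ commutes with extension of scalars. If a prime $p$ divides $N$, then $\F_p\otimes P(y,g,N)$ is a free $\F_pG$--module.
\end{lemma}

\begin{proof}
Let $e$ be the trivial coset in $\Z[G/\langle y\rangle]=\Z G/\Z G(1-y)$. Put $v=u_Ne$ and $\nu=1+y+\dots+y^{m-1}$. Since $y^m$ fixes $ge$, we have $\nu(1-y)ge=0$, and therefore $\nu v=me$. It follows that
\[
e=v+\tfrac Nm(1-y)g\,\nu v .
\]
So $v$ generates $\Z[G/\langle y\rangle]$, which proves surjectivity. The surjection splits, which gives the second sentence. The last statement holds because $u_N\equiv1$ modulo $p$.
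\end{proof}

A group is \emph{locally indicable} if every non-trivial finitely generated subgroup maps onto $\Z$. The group algebra of such a group over a domain has no zero divisors and only trivial units \cite{Hi1}. Torsion-free 1--relator groups are locally indicable \cite{Br,Ho}.

A homomorphism from a locally indicable group to $\Z$ grades its group algebra. The \emph{length} $\ell(\alpha)$ of a non-zero element is the difference between its highest and lowest degrees, and $\ell(\alpha\beta)=\ell(\alpha)+\ell(\beta)$. Length arguments of the following kind, and the use of reduction modulo primes, come from \cite{BD}; see also \cite{HJ,Ma,St}.

\begin{proposition}\label{nonfree}
Let $G$ be locally indicable and suppose that $g^{-1}yg\notin\langle y\rangle$. Assume that either
\begin{enumerate}
\item[(a)] $g^{-1}y^mg=y^n$ with $n\ne m$, or
\item[(b)] $g^m=y^m$.
\end{enumerate}
If the prime $p$ does not divide $N$, then $\F_p\otimes P(y,g,N)$ is not a free $\F_pG$--module.
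\end{proposition}

\begin{proof}
Write $\F=\F_p$ and $L=\F[G/\langle y\rangle]$, and let $v=e-Nge+Nyge\in L$ as before. The cosets $e$, $ge$, $yge$ are distinct. Since $1-y$ is not a zero divisor, projection to the coordinate $\beta$ identifies $\F\otimes P(y,g,N)$ with the annihilator of $v$ in $\F G$. If this module is free, it has rank one, and the annihilator is $\F Gh$ for some $h\ne0$. We may assume that $1$ lies in the support of $h$.

Let $H$ be the subgroup generated by $y$ and the support of $h$. Since $y^m$ fixes $v$, we have $y^m-1=h'h$ for some $h'$. Discarding the terms of $h'$ outside $H$, we may take $h'\in\F H$.

We claim that $g\in H$. As $v$ generates $L$ and has annihilator $\F Gh$ with $h\in\F H$, we have
\[
L=\bigoplus_{\gamma\in G/H}\gamma\,\F Hv .
\]
The submodule $\F Hv$ contains $e=m^{-1}\nu v$, and hence also the non-zero element $ge-yge=N^{-1}(e-v)$. But $ge\in g\F Hv$ and $yge\in yg\F Hv$. If $g\notin H$, then neither of these summands is $\F Hv$, a contradiction. This proves the claim. It follows that
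\[
\F H/\F Hh\cong\F Hv=\F[H/\langle y\rangle].
\]

Choose an epimorphism $\phi\colon H\to\Z$. If $\phi(y)=0$, then $y^m-1$ has length zero, and so does $h$. Then $\phi$ vanishes on the support of $h$ and thus on $H$, which is absurd. So we may assume that $d=\phi(y)>0$. This is impossible in case (a), and in case (b) it gives $\phi(g)=d$.

Let $A=\F[\ker\phi]$ and choose $t\in H$ with $\phi(t)=1$. The highest and lowest homogeneous components of $h$ are units, because those of $h'h=y^m-1$ are. Division with remainder shows that $1,t,\dots,t^{\ell(h)-1}$ is an $A$--basis of $\F H/\F Hh$. So $v,tv,\dots,t^{\ell(h)-1}v$ is an $A$--basis of $\F[H/\langle y\rangle]$. Another basis is $e,te,\dots,t^{d-1}e$. Since $A$ maps onto a field, $\ell(h)=d$.

Now $v=(1-Na+Na')e$, where $a=gy^{-1}$ and $a'=ygy^{-2}$ lie in $\ker\phi$. Thus $t^iv\in At^ie$ for all $i$, and comparison of the two bases gives $Av=Ae$. Hence $1-Na+Na'$ is a unit of $A$. But its support has three elements, and $A$ has only trivial units.
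\end{proof}

We use the following theorem of Bergman \cite[Section 2]{Be}. Let $S$ be the coproduct of non-zero algebras $S_1,\dots,S_q$ over a field. Every finitely generated projective $S$--module is isomorphic to $\bigoplus_iS\otimes_{S_i}Q_i$ for some finitely generated projective $S_i$--modules $Q_i$. Two such sums are isomorphic if and only if the tuples of isomorphism classes $(Q_1,\dots,Q_q)$ are connected by a finite sequence of \emph{transfers}. A transfer removes a free summand of rank one from one entry and adds a free summand of rank one to another entry.

In particular, if no $Q_i$ has a summand $S_i$, then no transfer can be made, and $\bigoplus_iS\otimes_{S_i}Q_i$ has no summand $S$.

\begin{proposition}\label{indep}
Let $G$ be any group with an action on a large module $U$ and homomorphisms $\kappa_j\colon K\to G$ such that $U\cong U(A_j)$ through $\kappa_j$, where the $A_j$ are pairwise disjoint. For even $N>0$ put $P_{j,N}=P(\kappa_j(y),\kappa_j(x),N)$. If $J$ is a finite set of indices and the prime $p$ does not divide $N$, then
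$\F_p\otimes\bigoplus_{j\in J}P_{j,N}$ has no direct summand $\F_pG$.
\end{proposition}

\begin{proof}
Let $P=P(y,x,N)$, taken over $\Z K$ with $m=2$, and let $Q=\F_p\otimes P$. By Proposition \ref{nonfree}(b), $Q$ is not free. It has no summand $\F_pK$ either. Indeed, $Q\cong\F_pK\oplus Q'$ gives $\F_pK^2\oplus Q'\cong\F_pK^2$, and this forces $Q'=0$ because $\F_pK$ is noetherian.

By Lemma \ref{unimod}, $P_{j,N}$ is induced from $P$ along $\kappa_j$. Hence
\[
U\otimes_{\Z G}P_{j,N}\cong U(A_j)\otimes_{\Z K}P\cong\bigoplus_{i\in A_j}\Lambda\otimes_{\Z K_i}P .
\]
Suppose that $\F_p\otimes\bigoplus_{j\in J}P_{j,N}$ maps onto $\F_pG$. Apply $U\otimes_{\Z G}-$ and put $A=\bigcup_{j\in J}A_j$. Since the union is disjoint, we obtain a surjection
\[
\bigoplus_{i\in A}\F_p\Phi\otimes_{\F_pK_i}Q\longrightarrow U/pU ,
\]
in which each index $i$ occurs only once. Compose it with a projection of $U/pU$ onto $\F_p\Phi$. A preimage of $1$ lies in the sum over a finite subset $A'\subseteq A$, so this finite sum already maps onto $\F_p\Phi$.

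Let $S$ be the coproduct of the algebras $\F_pK_i$ for $i\in A'$. Extend scalars along the retraction $\F_p\Phi\to S$ that kills the other free factors. We find that $\bigoplus_{i\in A'}S\otimes_{\F_pK_i}Q$ maps onto $S$, and so has $S$ as a summand. This contradicts Bergman's theorem.
\end{proof}

We finish this section with relation modules. The passage from generators of a relation module to a perfect kernel is taken from \cite{HJ}.

\begin{proof}[Proof of Theorem \ref{rel}]
Put $z=y^d$ and let $\langle x,z\rangle\cap\langle y\rangle=\langle y^c\rangle$ with $c>0$, so that $c\mid d$. Suppose that a prime $q$ divides both $c$ and $m$. Conjugating $y^{\operatorname{lcm}(c,m)}$ by $x$ shows that $c$ divides $\operatorname{lcm}(c,m)n/m$. But the latter number has smaller $q$--adic valuation than $c$. The same argument applies to $n$, so $c=1$ and $x,z$ generate $G$.

Fox derivatives identify $M_d$ with the module of cycles in the Cayley graph,
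\[
M_d=\{(\alpha,\beta)\in\Z G^2\mid\alpha(x-1)+\beta(z-1)=0\}.
\]
For $d=1$ this is free on the Fox gradient of the defining relator \cite{Ly}. By Schanuel's lemma every $M_d$ is stably free of rank one. Write $[i]=1+y+\dots+y^{i-1}$. Since $(\alpha,\beta)\in M_d$ exactly when $(\alpha,\beta[d])\in M_1$, the module $M_d$ is isomorphic to the kernel of
\[
(\beta,\rho)\longmapsto\beta[d]-\rho\,(x[m]-[n]).
\]
If $d\mid m$, a change of basis turns this map into the row $([d],[n])$. If $d\mid n$, it turns it into $([d],[m])$. In either case we have a unimodular row of length two over the commutative ring $\Z[y^{\pm1}]$, and its kernel is free.

Now grade $\Z G$ by the exponent sum in $x$. Projection to $\alpha$ identifies $M_d$ with the left ideal
\[
J_d=\{\alpha\mid\alpha(x-1)\in\Z G(z-1)\},
\]
which contains $f=y^{dn}-1$. Let $\lambda(d)$ be the least $e\ge1$ such that $J_d$ is generated by elements of length less than $e$.

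\emph{The number $\lambda(d)$ depends only on the isomorphism class of $M_d$.}
Let $\psi\colon J_d\to J_{d'}$ be an isomorphism and let $0\ne\alpha\in J_d$. Every conjugate of $\langle y\rangle$ is commensurable with $\langle y\rangle$. So for a sufficiently divisible $b>0$ we have $(y^b-1)\alpha=\alpha'f$ with $\alpha'\in\Z G$. Then $\ell(\alpha')=\ell(\alpha)$ and $(y^b-1)\psi(\alpha)=\alpha'\psi(f)$, whence $\ell(\psi(\alpha))\ge\ell(\alpha)$. The same holds for $\psi^{-1}$, so $\psi$ preserves length.

\emph{If $e=\lambda(d)$, then $d$ divides $m^{e-i}n^i$ for some $i$ with $0\le i\le e$.}
We may choose generators $\alpha$ of $J_d$ supported in degrees $0,\dots,e-1$. The corresponding cycles $(\alpha,\beta)$ pass only through vertices of degrees $0,\dots,e$. Each is a sum of closed edge paths with this property. The label of such a path is conjugate to a word in $z_0,\dots,z_e$, where $z_i=x^izx^{-i}$. So $M_d$ is generated by the relations that hold in $G$ among $z_0,\dots,z_e$.

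Let $\bar G$ be the group on $x,z$ defined by all these relations. It is the HNN extension of the subgroup $H=\langle z_0,\dots,z_e\rangle$ of $G$ in which $x$ conjugates $z_i$ to $z_{i+1}$ for $0\le i<e$. The kernel of $\bar G\to G$ is perfect, because the relations generate $M_d$ \cite[Proposition 3.1]{HJ}. It is also free, because it meets the conjugates of $H$ trivially. Hence $\bar G=G$. Since $y^d$ fixes a vertex of the Bass--Serre tree of $\bar G$, so does $y$. Thus $H$ contains a conjugate of $y$.

Let $G$ act on $\Q$, with $y$ adding $1$ and $x$ multiplying by $n/m$. Then $H$ acts by translations in $dm^{-e}\Z$, while a conjugate of $y$ translates by $(n/m)^i$ for some $i\in\Z$. So $m^{e-i}n^i/d$ is an integer. As $m,n\geq2$ are coprime, $0\le i\le e$, as required.

If $M_d$ is cyclic, a generator of $J_d$ divides $f$ and so has length zero. Then $\lambda(d)=1$, and $d$ divides $m$ or $n$. Finally $\lambda(m^e)\ge e$, so $\lambda$ takes infinitely many values.
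\end{proof}

\section{Topological applications}

We first realize the modules $P(y,g,N)$ as second homotopy modules. For induced relation modules there are gluing constructions in \cite{HJ,Th}; here explicit relators are available.

\begin{lemma}\label{realize}
Let $X$ be a presentation complex for $G$. Let $y,g\in G$ satisfy $g^{-1}y^mg\in\langle y\rangle$, and let $N$ be a positive multiple of $m$. Represent $y$ and $g$ by words, and form $X'$ by adding a generator $z$ and the two relators
\[
[z,y],\qquad z\,[gz^Ng^{-1},y]^{-1}.
\]
Then $\pi_1(X')=G$, $\chi(X')=\chi(X)+1$ and $\pi_2(X')\cong\pi_2(X)\oplus P(y,g,N)$.
\end{lemma}

\begin{proof}
By Lemma \ref{relator} the new relators are equivalent to $z=1$. Both become freely trivial when $z$ is deleted, so their Fox derivatives with respect to the old generators vanish in $\Z G$. Their derivatives with respect to $z$ are $1-y$ and $1+Nyg-Ng=u_N$. The second boundary map of the universal cover of $X'$ is therefore the direct sum of the one for $X$ and the map of Lemma \ref{unimod}.
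\end{proof}

For a 2--complex $X$, let $\Sigma(X)$ be the set of primes $p$ for which $\F_p\otimes\pi_2(X)$ is free over $\F_p[\pi_1(X)]$. Freeness is not affected by twisting with an automorphism of $\pi_1(X)$, so $\Sigma(X)$ is a homotopy invariant.

\begin{proof}[Proof of Theorem \ref{one}]
A torsion-free 1--relator group is aspherical \cite{Ly} and locally indicable. Write $g^{-1}y^mg=y^n$. If $n\ne m$, we are in case (a) of Proposition \ref{nonfree}.

If $n=m$, put $g'=g^{-1}yg$, so that $g'^m=y^m$ and $g'\ne y$. Suppose that $g'^{-1}yg'=y^i$. Taking $m$th powers gives $i=1$. Then $(g'y^{-1})^m=1$, which is impossible in a torsion-free group. So after replacing $g$ by $g'$ we are in case (b).

Apply Lemma \ref{realize} to an aspherical presentation complex for $G$. We obtain a complex $X_N$ on level one with $\pi_2(X_N)\cong P(y,g,N)$. By Lemma \ref{unimod} and Proposition \ref{nonfree}, $\Sigma(X_N)$ is the set of prime divisors of $N$. So the complexes $X_{mq}$, for primes $q$ not dividing $m$, are homotopically distinct.
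\end{proof}

For example, as $q$ runs through the primes, the presentations
\[
\langle x,y,z\mid x^2=y^2,\ [z,y]=1,\ z=[xz^{2q}x^{-1},y]\rangle
\]
of the Klein bottle group have homotopically distinct 2--complexes.

\begin{proof}[Proof of Theorem \ref{main}]
Take $G$ and the $\kappa_j$ from Proposition \ref{group}, and let $X$ be an aspherical presentation complex for $G$. Given $k\ge1$ and an even $N>0$, apply Lemma \ref{realize} to the pairs $(\kappa_j(y),\kappa_j(x))$ for $j=1,\dots,k$ in turn. The resulting complex $X_{k,N}$ has fundamental group $G$ and level $k$, and
\[
\pi_2(X_{k,N})\cong P_{1,N}\oplus\dots\oplus P_{k,N}.
\]
This module is stably free of rank $k$. It is free modulo every prime dividing $N$. By Proposition \ref{indep}, modulo any other prime it has no non-zero free summand. So it has no summand $\Z G$, and $X_{k,N}$ is not of the form $Y\vee S^2$ up to homotopy. Moreover, $\Sigma(X_{k,N})$ is the set of prime divisors of $N$. Hence the complexes $X_{k,2q}$, with $q$ prime, are homotopically distinct.
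\end{proof}

To reach level zero we hide one more summand in a commutator relator. The examples of Lustig \cite{Lu} also arise by altering commutator relators.

\begin{proof}[Proof of Theorem \ref{all}]
Keep $G$ and $X$ as in the last proof, and now write $y$ and $g$ for $\kappa_0(y)$ and $\kappa_0(x)$. The element $y$ has infinite order, as its action on $U$ shows. Put
\[
G'=\langle G,a,b\mid[a,y],[b,y],[a,b]\rangle=G*_{\langle y\rangle}\Z^3 .
\]
Let $Z$ be the corresponding presentation complex containing $X$, with new 2--cells $D_{ay},D_{by},D_{ab}$. It is the 2--skeleton of the aspherical complex obtained by gluing a 3--torus to $X$ along $y$. Thus $\pi_2(Z)$ is free on the boundary of the single 3--cell,
\[
\sigma=(1-y)D_{ab}-(1-b)D_{ay}+(1-a)D_{by}.
\]
All coefficients of $\sigma$ have augmentation zero. Hence $H_2(Z;\Q)=H_2(G';\Q)$, and $\chi(Z)=\chi_{\min}(G')$.

Write $z$ for the word $[a,b]$. For even $N>0$, form $Z_N$ by replacing $D_{ab}$ with a cell $D$ attached along
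\[
z\,[gz^Ng^{-1},y]^{-1}=z\cdot(yg)z^N(yg)^{-1}\cdot gz^{-N}g^{-1}.
\]
The remaining relators imply that $z$ commutes with $y$, so $\pi_1(Z_N)=G'$ by Lemma \ref{relator}. Thus $Z_N$ has level zero. The displayed formula shows that $\partial D=u_N\,\partial D_{ab}$ in the universal cover.

Let $\xi$ be a chain on the 2--cells common to $Z$ and $Z_N$. Then $\xi+\beta D$ is a cycle if and only if $\xi+\beta u_ND_{ab}=-\alpha\sigma$ for some $\alpha$, which is then unique. This equation says that $\alpha(1-y)+\beta u_N=0$, and it determines $\xi$ in terms of $\alpha$. Therefore $\pi_2(Z_N)\cong P_{0,N}$, taken over $\Z G'$.

For $k\ge0$, apply Lemma \ref{realize} to $Z_N$ with the pairs $(\kappa_j(y),\kappa_j(x))$ for $j=1,\dots,k$. We obtain a complex $Z_{k,N}$ on level $k$ with
\[
\pi_2(Z_{k,N})\cong P_{0,N}\oplus P_{1,N}\oplus\dots\oplus P_{k,N}.
\]
The group $G'$ acts on $U$ through the retraction $G'\to G$ that kills $a$ and $b$, so Proposition \ref{indep} applies to $G'$. As in the previous proof, the complexes $Z_{k,2q}$ with $q$ prime are homotopically distinct, and none is homotopy equivalent to a complex $Y\vee S^2$.
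\end{proof}

\end{document}
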